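# A three-level extension inequality and the concavity of minimal $L^2$ integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guan, Mi and Yuan on the concavity of minimal $L^2$ integrals, in full generality: weakly pseudoconvex Kähler manifolds, measurable gains, and modules at boundary points. The untwisted Hörmander estimate and a quadratic identity give an extension inequality involving three sublevel sets. That inequality yields the three-point inequality defining concavity.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a connected complex manifold of dimension $n$. "Form" means $(n,0)$-form unless another type is stated, and $|f|^2=i^{n^2}f\wedge\bar f$. Plurisubharmonic (psh) functions are not identically $-\infty$.

Let $Z\subset M$ be analytic. Let $X\subset M$ be closed and locally negligible: for each coordinate neighbourhood $U$, every $L^2$ holomorphic function on $U\setminus X$ extends holomorphically to $U$ with the same norm. Assume that $M\setminus(X\cup Z)$ is a nonempty Kähler manifold which is weakly pseudoconvex, that is, has a smooth psh exhaustion. Then $X\cup Z$ has measure zero (for $X$, extend the constant $1$).

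Let $F\not\equiv0$ be holomorphic on $M$, let $\psi$ be psh, and let $\varphi$ be measurable with $\varphi+\psi$ psh. On $M^*=\{F\ne0\}$ the functions
$$\Psi=\psi-2\log|F|,\qquad \Phi=(\varphi+\psi)-2\log|F|$$
are psh. Put $\Psi=+\infty$ on $\{F=0\}$, and $\Omega_x=\{\Psi<x\}$.

Fix $T\in[-\infty,\infty)$ and a positive function $c$ on $(T,\infty)$ such that:

1. $c(t)e^{-t}$ is decreasing;
2. for some $T_1>T$ and some closed set $E\subset Z\cap\{\Psi=-\infty\}$, the function $e^{-\varphi}c(\max\{-\Psi,T_1\})$ has a positive lower bound on each compact subset of $M\setminus E$.

For $z\in M$, consider holomorphic functions on sets $\Omega_x\cap V$, where $x\in\mathbb R$ and $V$ is a neighbourhood of $z$. Identify two of them if they agree on a smaller set of this kind. The classes $u_z$ form an $\mathcal O_{M,z}$-module. Let $\mathcal I_z$ be the submodule of classes for which $|u|^2e^{-\Phi}$ is integrable on some $\Omega_x\cap V$.

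Fix a set $Z_0\subset M$ and submodules $J_z\supset\mathcal I_z$ for $z\in Z_0$. Fix a holomorphic form $f_*$ on some $\Omega_x\cap V$, with $V\supset Z_0$ open. Call a holomorphic form $f$ on a sublevel set of $\Psi$ *admissible* if $(f-f_*)_z\in J_z$ for all $z\in Z_0$, where forms are identified with functions by local coordinates. For $t\ge T$ put
$$G(t)=\inf\Big\{\int_{\Omega_{-t}}|f|^2e^{-\varphi}c(-\Psi):\ f\text{ admissible on }\Omega_{-t}\Big\}.$$

**Theorem 1** (Guan–Mi–Yuan [GMY, Theorem 1.2]). *Suppose $G(t)<\infty$ for some $t\ge T$. Let $h(t)=\int_{T_1}^tc(s)e^{-s}ds$, for any $T_1>T$. Then $G\circ h^{-1}$ is finite and concave on $h((T,\infty))$. Moreover $\lim_{t\downarrow T}G(t)=G(T)$ and $\lim_{t\to\infty}G(t)=0$.*

In [GMY], $\varphi$ is called $\varphi_\alpha$ and $\Psi$ is truncated at $-T$. The truncation does not change $G$.

### 1.2. Earlier proofs

Guan [G] discovered the concavity on pseudoconvex domains. It was extended to general gains and to manifolds in [GM, GY, GMY1]. Bao, Guan and Yuan [BGY] introduced modules at boundary points, and [GMY2] treats vector bundles.

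The proofs of Theorem 1 known to me follow Guan's scheme. In [GMY] it has three parts.

- A sharp $\bar\partial$-estimate is proved from the twisted Bochner–Kodaira inequality, a system of ODEs, and a chain of limits.
- An isomorphism between quotient modules gives a compactness theorem, and hence minimizers and semicontinuity of $G$.
- The estimate is applied to minimizers on shells of width tending to zero. This bounds a Dini derivative of $G$, and a criterion for semicontinuous functions gives concavity.

Related results have other proofs. Bao and Guan [BG] use log-subharmonicity of Bergman kernels, in the spirit of Berndtsson–Lempert [BL], to obtain a logarithmic concavity and effective strong openness on Stein manifolds. Takakura [Ta] derives effective strong openness from a sharp division theorem. These statements do not include Theorem 1.

### 1.3. What is new

Put $R=-T$ and $w(x)=c(-x)e^x$. Then $w$ is positive and increasing on $(-\infty,R)$. The weight defining $G$ equals, almost everywhere,
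$$\mu=w(\Psi)e^{-\Phi}.$$
Write $\|f\|_x^2=\int_{\Omega_x}|f|^2\mu$, and let $\mathcal H_x$ be the space of holomorphic forms on $\Omega_x$ with $\|f\|_x<\infty$.

**Theorem 2** (three-level extension). *Let $x_0<x_1<s<x_2<R$ and $m_j=\int_{x_0}^{x_j}w$. There is a linear map $S$ from $\mathcal H_{x_1}$ to the holomorphic forms on $M^*$ such that $g=Sf$ satisfies*
$$\frac{w(x_0)}{m_2-m_1}\int_{\Omega_{x_0}}|g-f|^2e^{-\Phi}+\frac1{m_2}\int_{\Omega_s\setminus\Omega_{x_0}}|g|^2\mu\ \le\ \frac1{m_1}\int_{\Omega_{x_1}\setminus\Omega_{x_0}}|f|^2\mu. \tag{1}$$
*For some integer $N$, the form $F^NSf$ extends holomorphically to $M$ and depends continuously on $f$, for locally uniform convergence.*

Inequality (1) splits any competitor at the middle level into competitors at the two outer levels, with no larger average cost. Concavity follows in a few lines. The proof uses no twisted estimate, ODE system, minimizer of $G$, shrinking shell, Dini derivative or module isomorphism. Closedness of the modules is needed only for the limit $t\downarrow T$, and it follows from the same operator $S$.

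Several ideas are borrowed.

- Multiplying a minimal solution by a weight and applying Hörmander's estimate again is the device of Berndtsson and Charpentier [BC]. Chen [C] and Błocki [B] used it for the Ohsawa–Takegoshi theorem.
- Double primitives of the gain occur in the sharp estimates of Błocki [B] and Guan–Zhou [GZ].
- Multiplying by a power of $F$ to pass from a module to an ideal comes from [BGY, GMY].

The new ingredients are the three-level weight of Section 3 and the identity (6).

## 2. Standard tools

Besides elementary complex and functional analysis, we use three classical facts.

**(I) Hörmander's estimate with an error term** (the untwisted case of [D2, Remark 3.2]). Let $(U,\omega)$ be complete Kähler. Let $\tau$ be a smooth function and $\gamma$ a bounded smooth $(1,0)$-form such that
$$i\partial\bar\partial\tau\ge i\gamma\wedge\bar\gamma-\delta\omega,\qquad\delta>0.$$
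If $Q$ is a form in $L^2(e^{-\tau})$ and $\bar\gamma\wedge Q$ is $\bar\partial$-closed, then there are a form $u$ and an $(n,1)$-form $\zeta$ with
$$\bar\gamma\wedge Q=\bar\partial u+\sqrt\delta\,\zeta,\qquad \|u\|^2+\|\zeta\|^2\le\|Q\|^2\quad\text{in }L^2(e^{-\tau}).$$
This is Hahn–Banach applied to $|\langle\bar\gamma\wedge Q,\xi\rangle|^2\le\|Q\|^2(\|\bar\partial^*\xi\|^2+\delta\|\xi\|^2)$, which follows from the ordinary Bochner–Kodaira inequality.

**(II) Smoothing of bounded psh functions** ([D1]; an elementary proof is [BK, Theorem 2]). Let $u$ be a locally bounded psh function on a Hermitian manifold $(Y,\omega_0)$. On any relatively compact open set, $u$ is the decreasing limit of smooth functions $u_k$ with $i\partial\bar\partial u_k\ge-\varepsilon_k\omega_0$ and $\varepsilon_k\downarrow0$.

**(III) Ideals are closed** (Cartan; see [GR]). If holomorphic functions converge uniformly near $z$ and their germs lie in an ideal of $\mathcal O_{M,z}$, then so does the germ of the limit.

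The next lemma is Hörmander's estimate for the weight $\Phi+\kappa(\Psi)$, with nonsmooth data. Its proof is the usual regularization. Derivatives are specified at every point, because level sets of $\Psi$ may have positive measure.

**Lemma 3.** *Let $Y$ be a weakly pseudoconvex Kähler manifold, $\Phi,\Psi$ psh functions on $Y$, and $I$ a bounded interval. Let $\kappa'',\eta_1',\eta_2'$ be bounded real Borel functions vanishing off $I$, with $\inf_I\kappa''>0$. Let $\kappa',\kappa,\eta_1,\eta_2$ be corresponding primitives, with $\kappa'=0$ to the left of $I$.*

*For $j=1,2$, let $f_j\in L^2_{\rm loc}(Y)$ be a form which is holomorphic on $\{\Psi<b_j\}$, where $b_j\le\infty$ and $\eta_j=\eta_j'=0$ on $[b_j,\infty)$. Put*
$$\tau=\Phi+\kappa(\Psi),\qquad v=\sum\eta_j(\Psi)f_j,\qquad v'=\sum\eta_j'(\Psi)f_j.$$
*Then some holomorphic form $H$ on $Y$ satisfies*
$$\int_Y|v-H|^2e^{-\tau}\le\int_{\{\Psi\in I\}}\frac{|v'|^2}{\kappa''(\Psi)}e^{-\tau}.\tag{2}$$

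*Proof.* Write $\kappa''=\sigma^2$ and $\eta_j'=\sigma q_j$, with $\sigma,q_j$ bounded, Borel and zero off $I$. Put $Q=\sum q_j(\Psi)f_j$. The right side of (2) is $\int_Y|Q|^2e^{-\tau}$, and we may assume it is finite.

*Reduction to bounded weights.* Replacing $\Psi$ by $\max\{\Psi,\inf I-1\}$ does not change $\tau$, $v$ or $Q$. Let $\rho$ be a smooth psh exhaustion, let $U=\{\rho<l\}$, and replace $\Phi$ by $\max\{\Phi,-l\}$. It suffices to prove for these data that
$$\inf_{H\text{ holomorphic on }U}\int_U|v-H|^2e^{-\tau}\le\int_U|Q|^2e^{-\tau}.\tag{3}$$
Indeed, the right side of (3) is at most that of (2). Almost minimizing forms $H_l$ are therefore bounded in $L^2_{\rm loc}$ as $l\to\infty$. Montel's theorem and Fatou's lemma then give (2).

*Reduction to smooth coefficients.* Let $\nu$ be Lebesgue measure on $\mathbb R$ plus the image under $\Psi$ of the finite measure $(|f_1|^2+|f_2|^2)|_U$. In $L^2(\nu)$, approximate $\sigma$ by functions in $C_c^\infty(\mathbb R)$, and $q_j$ by functions in $C_c^\infty((-\infty,b_j))$. Integrate $\sigma^2$ and $\sigma q_j$ to recover $\kappa$ and $\eta_j$, keeping the values $\kappa'(-\infty)=0$, $\kappa(0)$ and $\eta_j(+\infty)$.

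Along this approximation $\tau$ converges uniformly on $U$, and $v,Q$ converge in $L^2(U)$. So both sides of (3) converge. We may thus assume that $\sigma$ and $q_j$ are such test functions.

*Proof of (3).* Let $\omega_0$ be a Kähler form on $Y$. Then $\omega=\omega_0-i\partial\bar\partial\log(l-\rho)\ge\omega_0$ is complete on $U$. Take $\Phi_k\downarrow\Phi$ and $\Psi_k\downarrow\Psi$ near $\overline U$ from (II), and use them to define $\tau_k,v_k,Q_k$.

Since $\Psi_k\ge\Psi$, the form $f_j$ is holomorphic near the support of $\eta_j(\Psi_k)$. Hence, with $\gamma_k=\sigma(\Psi_k)\partial\Psi_k$,
$$\bar\partial v_k=\bar\gamma_k\wedge Q_k,\qquad i\partial\bar\partial\tau_k\ge i\gamma_k\wedge\bar\gamma_k-\delta_k\omega,$$
where $\delta_k=(1+\sup\kappa')\varepsilon_k\to0$. By (I), $\bar\partial v_k=\bar\partial u_k+\sqrt{\delta_k}\,\zeta_k$, with $\|u_k\|^2+\|\zeta_k\|^2\le\|Q_k\|^2$ in $L^2(U,e^{-\tau_k})$.

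The $\tau_k$ are uniformly bounded and decrease to $\tau$. By dominated convergence, $v_k\to v$ and $Q_k\to Q$ in $L^2(U)$. A weak limit $u$ of a subsequence of $(u_k)$ therefore satisfies $\bar\partial(v-u)=0$ and $\int_U|u|^2e^{-\tau}\le\int_U|Q|^2e^{-\tau}$. Take $H=v-u$. ∎

We return to the setting of Section 1. Condition 2 on $c$ is used only in the following lemma.

**Lemma 4.** *For $b<R$, extension by zero maps $\mathcal H_b$ continuously into $L^2_{\rm loc}(M)$. In particular, $\mathcal H_b$ is closed in $L^2(\Omega_b,\mu)$.*

*Proof.* On $\Omega_b$, the ratio $c(-\Psi)/c(\max\{-\Psi,T_1\})$ has a positive lower bound. So condition 2 gives the required estimate near each point outside $E$.

A point of $E$ lies in $\Omega_b\cap Z$. Choose a coordinate polydisc $\{|z_1|\le r,\ |z'|\le\varepsilon\}\subset\Omega_b$ centred there, whose part $\{|z_1|=r\}$ misses $Z$. The mean value inequality bounds the coefficient of $f$ on that part by $C\|f\|_b$. The maximum principle gives the same bound on the polydisc. ∎

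## 3. Proof of Theorem 2

### Step 1. The weight

Define two probability densities on $\mathbb R$,
$$\alpha=\frac{w}{m_1}\mathbf 1_{[x_0,x_1)},\qquad \beta=\frac{w}{m_2}\mathbf 1_{[x_0,x_2)},$$
and put
$$A(x)=\int_x^\infty\alpha,\qquad B(x)=\int_x^\infty\beta,\qquad P=B-A,\qquad K(x)=\int_x^\infty P.$$
Then $P\ge0$, and $K>0$ on $(-\infty,x_2)$. On $(-\infty,x_0]$ we have $A=B=1$, and $K$ is constant. Since $w$ is increasing,
$$w(x)K(x)\le\int_x^{x_2}wP=\tfrac12\big(m_2B(x)^2-m_1A(x)^2\big)\qquad(x<x_2).\tag{4}$$

On $(-\infty,s]$ put
$$\kappa=-\log K,\qquad y=B/K,\qquad \chi=A/B.$$
Continue $\kappa$ beyond $s$ by its tangent line, and continue $y$ and $\chi$ as constants. Then $y$ lies between two positive constants, and $\chi=0$ on $[x_1,\infty)$.

Let $I=[x_0,s)$. At every point of $I$, derivatives are computed by the rules $A'=-\alpha$, $B'=-\beta$, $K'=-P$. Off $I$ we set $\kappa''=y'=\chi'=0$. On $I$,
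$$\kappa''=D/K^2,\qquad D=P^2+(\alpha-\beta)K.$$
On $[x_0,x_1)$, the difference $\alpha-\beta$ has a positive lower bound. On $[x_1,s)$, inequality (4) gives $D=B^2-\beta K\ge B^2/2$. Hence $\inf_I\kappa''>0$.

Functions of one variable are evaluated at $\Psi$ whenever they occur on $M$. Put $\tau=\Phi+\kappa(\Psi)$.

### Step 2. The operator $S$

Let $Y=M^*\setminus(X\cup Z)$, which has full measure in $M$. It is Kähler and weakly pseudoconvex: add $|F|^{-2}$ to a smooth psh exhaustion of $M\setminus(X\cup Z)$.

Let $f\in\mathcal H_{x_1}$, extended by zero. By Lemma 4, we may apply Lemma 3 to $\chi f$. This gives a holomorphic form $g$ on $Y$ with
$$\int_Y|g-\chi f|^2e^{-\tau}\le C\|f\|_{x_1}^2,\tag{5}$$
where $C$ is independent of $f$.

Now choose $g=Sf$ to be the holomorphic form on $Y$ that minimizes $\int_Y y\,|g-\chi f|^2e^{-\tau}$. It exists and is unique by orthogonal projection. Since $y$ is bounded above and below, it still satisfies (5), with another constant. It is characterized by the condition that
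$$v=y\,(g-\chi f)$$
lies in $L^2(Y,e^{-\tau})$ and is orthogonal to all holomorphic forms in that space. In particular, $S$ is linear.

### Step 3. A pointwise identity

On $\{\Psi\in I\}$ put $p=Bg-Af$ and $p'=\alpha f-\beta g$. In the notation of Lemma 3,
$$v=\frac pK,\qquad v'=\frac{Kp'+Pp}{K^2}.$$
With $L=\alpha B^2-\beta A^2-\alpha\beta K$, we claim that
$$K\Big(|v|^2-\frac{|v'|^2}{\kappa''}\Big)=\beta|g|^2-\alpha|f|^2+\frac LD\,|g-f|^2.\tag{6}$$

To check this, treat the values of $f$ and $g$ as complex numbers. The left side equals
$$\frac{D|p|^2-|Kp'+Pp|^2}{KD}=\frac{(\alpha-\beta)|p|^2-2P\operatorname{Re}(p\overline{p'})-K|p'|^2}{D}.$$
In the last numerator, the coefficients of $|g|^2$, $|f|^2$ and $-2\operatorname{Re}(f\bar g)$ are, respectively,
$$\begin{aligned}
(\alpha-\beta)B^2+2\beta PB-\beta^2K&=L+\beta D,\\
(\alpha-\beta)A^2+2\alpha PA-\alpha^2K&=L-\alpha D,\\
(\alpha-\beta)AB+P(\alpha B+\beta A)-\alpha\beta K&=L.
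\end{aligned}$$
This proves (6).

Moreover $L\ge0$. On $[x_1,s)$ it vanishes, and on $[x_0,x_1)$ inequality (4) gives
$$L=\frac{w}{m_1m_2}\big(m_2B^2-m_1A^2-wK\big)\ge0.$$

### Step 4. The estimate

Apply Lemma 3 to $v=yg-y\chi f$. The right side of (2) is finite, because $f$ and $g$ are square integrable against $e^{-\tau}$ on $\{\Psi\in I\}$. Hence the resulting form $H$ lies in $L^2(Y,e^{-\tau})$ and is orthogonal to $v$. Therefore
$$\int_Y|v|^2e^{-\tau}\le\int_Y|v-H|^2e^{-\tau}\le\int_{\{\Psi\in I\}}\frac{|v'|^2}{\kappa''}e^{-\tau}.$$

Discard $\{\Psi\ge s\}$ from the first integral. On $\Omega_s$ we have $e^{-\tau}=Ke^{-\Phi}$, and on $\Omega_{x_0}$ we have $v=(g-f)/K(x_0)$. By (6) and $L\ge0$,
$$\frac1{K(x_0)}\int_{\Omega_{x_0}}|g-f|^2e^{-\Phi}+\int_{\{\Psi\in I\}}\big(\beta|g|^2-\alpha|f|^2\big)e^{-\Phi}\le0.$$
Since $w(x_0)K(x_0)\le m_2-m_1$ by (4), this proves (1).

### Step 5. Extension to $M$

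Choose an integer $N\ge1$ such that $\kappa(x)\le C+(N-1)\max\{x,0\}$. Then
$$\tau+2N\log|F|\le C+(\varphi+\psi)+(N-1)\max\{\psi,2\log|F|\},$$
and the right side is locally bounded above on $M$. So (5) and Lemma 4 show that
$$f\longmapsto F^Ng=F^N(g-\chi f)+F^N\chi f$$
is continuous from $\mathcal H_{x_1}$ to $L^2_{\rm loc}(M)$.

Thus $F^Ng$ extends holomorphically, first across the negligible set $X$ and then across the analytic set $Z\cup\{F=0\}$. In particular, $g$ extends to $M^*$. For holomorphic forms, convergence in $L^2_{\rm loc}$ implies locally uniform convergence. ∎

## 4. Proof of Theorem 1

Put $\Gamma(x)=G(-x)$ for $x\le R$. This function is increasing, because restriction preserves admissibility. Since $J_z\supset\mathcal I_z$, inequality (1) shows that
$$(Sf-f)_z\in J_z\qquad(f\in\mathcal H_{x_1},\ z\in Z_0).\tag{7}$$

**Finiteness and concavity.** Let $x_0<x_1<s<x_2<R$ with $\Gamma(x_1)<\infty$, and let $f\in\mathcal H_{x_1}$ be admissible. Put
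$$\theta=\frac{m_1}{m_2},\qquad g=Sf,\qquad \tilde g=f-\frac\theta{1-\theta}(g-f).$$
By (7), both $g$ and $\tilde g$ are admissible. On $\Omega_{x_0}$ we have $\mu\le w(x_0)e^{-\Phi}$ and
$$\theta|g|^2+(1-\theta)|\tilde g|^2=|f|^2+\frac{m_1}{m_2-m_1}|g-f|^2.$$
Using (1), multiplied by $m_1$, we obtain
$$\theta\|g\|_s^2+(1-\theta)\|\tilde g\|_{x_0}^2=\|f\|_{x_0}^2+\frac{m_1}{m_2-m_1}\|g-f\|_{x_0}^2+\frac{m_1}{m_2}\int_{\Omega_s\setminus\Omega_{x_0}}|g|^2\mu\le\|f\|_{x_1}^2.$$
Taking the infimum over $f$ gives
$$\theta\,\Gamma(s)+(1-\theta)\,\Gamma(x_0)\le\Gamma(x_1).\tag{8}$$

By hypothesis and monotonicity, $\Gamma(x_1)<\infty$ for some $x_1<R$. Since $s$ is arbitrary, (8) shows that $\Gamma$ is finite on $(-\infty,R)$. So (8) holds for all choices of the levels.

Now let $x_2\downarrow s$. Only the number $\theta$ changes in (8), and it tends to
$$\frac{\int_{x_0}^{x_1}w}{\int_{x_0}^{s}w}=\frac{h(-x_0)-h(-x_1)}{h(-x_0)-h(-s)}.$$
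With this value of $\theta$, inequality (8) is the definition of concavity of $G\circ h^{-1}$.

**The limit $t\to\infty$.** For an admissible $f\in\mathcal H_{x_1}$, we have $\Gamma(x)\le\|f\|_x^2\to0$ as $x\to-\infty$. This is dominated convergence, since $\{\Psi=-\infty\}$ has measure zero.

**The limit $t\downarrow T$.** We first show that, for each $x_1<R$, the admissible forms in $\mathcal H_{x_1}$ form a closed set. Choose any $x_0,s,x_2$ as in Theorem 2. Let $f_k\to f$ in $\mathcal H_{x_1}$, with every $f_k$ admissible. For $z\in Z_0$, the set
$$\mathfrak a=\{a\in\mathcal O_{M,z}:(a/F^N)_z\in J_z\}$$
is an ideal. By (7), it contains the germs of $F^NS(f_k-f_1)$. By Theorem 2 and (III), it contains the germ of $F^NS(f-f_1)$. Using (7) again gives $(f-f_1)_z\in J_z$. Thus $f$ is admissible.

By Lemma 4, the admissible forms in $\mathcal H_{x_1}$ therefore form a closed convex subset of $L^2(\Omega_{x_1},\mu)$. Such a set is weakly closed.

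Let $\ell=\lim_{x\uparrow R}\Gamma(x)$. Then $\ell\le\Gamma(R)$, so we may assume $\ell<\infty$. Choose $b_k\uparrow R$ and admissible $f_k\in\mathcal H_{b_k}$ with $\|f_k\|_{b_k}^2\to\ell$. Extend the $f_k$ by zero. A subsequence converges weakly in $L^2(\Omega_R,\mu)$ to some $f$ with $\|f\|_R^2\le\ell$.

By weak closedness, $f$ is holomorphic and admissible on every $\Omega_x$ with $x<R$, and hence on their union $\Omega_R$. Therefore $\Gamma(R)\le\ell$. ∎

**Remark.** The proof allows slightly more general gains. Suppose $c$ is Borel, and weaken condition 1 to
$$c(t')e^{-t'}\le\Lambda\,c(t)e^{-t}\qquad(T<t\le t')$$
for some constant $\Lambda<2$. Then $w$ is still bounded between positive constants on compact intervals, and (4) becomes $wK\le\frac\Lambda2(m_2B^2-m_1A^2)$. This still gives $\inf_ID>0$ and $L\ge0$. It also gives (1) with $\sup_{x\le x_0}w(x)$ in place of $w(x_0)$. Hence Theorem 1 holds for these gains too.

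## References

- **[B]** Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013), 149–158.
- **[BC]** B. Berndtsson, Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.
- **[BG]** S. Bao, Q. Guan, *Modules at boundary points, fiberwise Bergman kernels, and log-subharmonicity*, I and II, arXiv:2204.01413, arXiv:2205.08044.
- **[BGY]** S. Bao, Q. Guan, Z. Yuan, *Boundary points, minimal $L^2$ integrals and concavity property*, arXiv:2203.01648.
- **[BK]** Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007), 2089–2093.
- **[BL]** B. Berndtsson, L. Lempert, *A proof of the Ohsawa–Takegoshi theorem with sharp estimates*, J. Math. Soc. Japan 68 (2016), 1461–1472.
- **[C]** B.-Y. Chen, *A simple proof of the Ohsawa–Takegoshi extension theorem*, arXiv:1105.2430.
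- **[D1]** J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.
- **[D2]** J.-P. Demailly, *On the Ohsawa–Takegoshi–Manivel $L^2$ extension theorem*, Progr. Math. 188 (2000), 47–82.
- **[G]** Q. Guan, *A sharp effectiveness result of Demailly's strong openness conjecture*, Adv. Math. 348 (2019), 51–80.
- **[GM]** Q. Guan, Z. Mi, *Concavity of minimal $L^2$ integrals related to multiplier ideal sheaves*, arXiv:2106.05089.
- **[GMY]** Q. Guan, Z. Mi, Z. Yuan, *Boundary points, minimal $L^2$ integrals and concavity property II: on weakly pseudoconvex Kähler manifolds*, arXiv:2203.07723.
- **[GMY1]** Q. Guan, Z. Mi, Z. Yuan, *Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain II*, arXiv:2211.00473.
- **[GMY2]** Q. Guan, Z. Mi, Z. Yuan, *Boundary points, minimal $L^2$ integrals and concavity property V: vector bundles*, arXiv:2206.00443.
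- **[GR]** H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.
- **[GY]** Q. Guan, Z. Yuan, *Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain*, arXiv:2209.03637.
- **[GZ]** Q. Guan, X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015), 1139–1208.
- **[Ta]** M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.
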